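\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\Cr{\mathrm{Cr}}
\def\Sp{\mathrm{Sp}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\SO{\mathrm{SO}}
\def\PGL{\mathrm{PGL}}
\def\PSL{\mathrm{PSL}}
\def\Spin{\mathrm{Spin}}
\def\Pic{\mathrm{Pic}}
\def\Cl{\mathrm{Cl}}
\def\Fl{\mathrm{Fl}}
\def\Gtwo{\mathrm{G}_2}

\title{Symplectic simple groups\\ in Cremona groups of small rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
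The simple group $\Sp_{2k}(\F_2)$, where $k\geqslant 3$, acts on the quotient of $\P^{2^k-1}$ by the Heisenberg group. We prove that this quotient is rational for $k\leqslant 6$. Hence $\Sp_8(\F_2)$, $\Sp_{10}(\F_2)$ and $\Sp_{12}(\F_2)$ embed into the Cremona groups of ranks $15$, $31$ and $63$, although their smallest non-trivial projective representations have dimensions $35$, $155$ and $651$. None of these three embeddings becomes linear after adding variables. The whole series shows that a simple group acting on a rationally connected $n$-fold may have no non-trivial projective representation of dimension less than $n(n-1)/6$.
\end{abstract}

\maketitle

We work over the field of complex numbers. Finite simple groups are assumed to be non-abelian.

\section{Introduction}
\label{section:intro}

Let $\Cr_n(\C)$ be the Cremona group of rank $n$, that is, the group of birational self-maps of $\P^n$. By the work of Prokhorov, Shramov and Birkar \cite{PS16,Bi21}, it contains finitely many finite simple groups up to isomorphism. The list of these groups is known for $n\leqslant 3$.

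\begin{theorem}[{\cite[Theorem~1.3]{Pr12}}]
\label{theorem:Prokhorov}
Up to isomorphism, the finite simple subgroups of $\Cr_3(\C)$ are $\mathrm{A}_5$, $\PSL_2(\F_7)$, $\mathrm{A}_6$, $\mathrm{A}_7$, $\mathrm{PSU}_4(\F_2)$ and $\PSL_2(\F_8)$.
\end{theorem}

A simple group can have embeddings that do not come from its representations. For instance, Cheltsov and Shramov \cite{CS12} found three non-conjugate subgroups $\PSL_2(\F_7)$ in $\Cr_3(\C)$, one of which arises from a Fano threefold of degree $22$. Nevertheless, as abstract groups, the groups in Theorem~\ref{theorem:Prokhorov} are almost the same as the simple subgroups of $\PGL_4(\C)$. To make this precise, denote by $d(G)$ the smallest $d$ such that a finite simple group $G$ embeds into $\PGL_d(\C)$.

\begin{example}
For the six groups in Theorem~\ref{theorem:Prokhorov}, the number $d(G)$ equals $2$, $3$, $3$, $4$, $4$ and $7$, respectively (see \cite{Atlas}). The only other simple group that acts faithfully on a rationally connected threefold is $\PSL_2(\F_{11})$, for which $d(G)=5$ (see \cite[Theorem~1.5]{Pr12}).
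\end{example}

For $n\geqslant 4$ no classification is available. So one would like to know, at least, whether representation theory predicts the size of the answer.

\begin{question}
\label{question:linear}
Is there a constant $c$ such that $d(G)\leqslant cn$ for every finite simple group $G$ acting faithfully on a rationally connected $n$-fold? How large can $d(G)/n$ be if $G\subset\Cr_n(\C)$?
\end{question}

For arbitrary finite subgroups of $\Cr_n(\C)$, the smallest dimension of a faithful linear representation can be exponential in $n$ (see \cite{DHU}). For simple subgroups, we do not know of any example in the literature with $d(G)/n>7/3$. We approach Question~\ref{question:linear} with the following construction.

\begin{example}
\label{example:Xk}
Let $A\cong\F_2^{2k}$ be the image in $\PGL_{2^k}(\C)$ of the Heisenberg group of order $2^{2k+1}$, and let $N$ be its normalizer (see Section~\ref{section:space}). Then $N/A\cong\Sp_{2k}(\F_2)$. Therefore, this group acts faithfully on the unirational variety
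$$
X_k=\P^{2^k-1}\big/A.
$$
The variety $X_1$ is $\P^1$, and $X_2$ is the Igusa quartic threefold with its action of $\Sp_4(\F_2)\cong\mathrm{S}_6$.
\end{example}

From now on we put $G=\Sp_{2k}(\F_2)$ and $n=2^k-1$, where $k\geqslant 3$. The group $G$ is simple, and by \cite{TZ96} one has
\begin{equation}
\label{equation:degree}
d(G)=\frac{(2^k-1)(2^k-2)}{6}=\frac{n(n-1)}{6}.
\end{equation}
The fact that an extension of $G$ has a smaller representation than $G$ itself is due to Feit and Tits \cite{FT78}, see also \cite{KL89}. Its geometric counterpart is easy to prove.

\begin{theorem}
\label{theorem:Fano}
For every $k\geqslant 3$, the variety $X_k$ is a $\Q$-factorial terminal Fano variety of Picard rank one, and $\mathrm{Aut}(X_k)\cong\Sp_{2k}(\F_2)$.
\end{theorem}

\begin{corollary}
\label{corollary:quadratic}
The constant $c$ in Question~\ref{question:linear} does not exist. Any bound for $d(G)$ in terms of $n$ is at least quadratic.
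\end{corollary}

To obtain subgroups of Cremona groups, we need rationality. This is our main result.

\begin{theorem}
\label{theorem:rational}
The variety $X_k$ is rational for $3\leqslant k\leqslant 6$.
\end{theorem}

\begin{corollary}
\label{corollary:Cremona}
There are embeddings
$$
\Sp_8(\F_2)\hookrightarrow\Cr_{15}(\C),\qquad
\Sp_{10}(\F_2)\hookrightarrow\Cr_{31}(\C),\qquad
\Sp_{12}(\F_2)\hookrightarrow\Cr_{63}(\C).
$$
The smallest projective spaces on which these groups act faithfully and biregularly are $\P^{34}$, $\P^{154}$ and $\P^{650}$, respectively.
\end{corollary}

Thus, the ratio $d(G)/n$ can exceed $10$ for a simple subgroup of $\Cr_n(\C)$. The three embeddings also remain different from the linear ones in Cremona groups of every higher rank. This follows from

\begin{theorem}
\label{theorem:H1}
Suppose that $k\geqslant 4$. Let $\tilde{X}$ be a smooth projective $G$-equivariant resolution of $X_k$, and put
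$$
\Sigma=\Sp_4(\F_2)\times\Sp_{2k-4}(\F_2)\subset G.
$$
Then $H^1(\Sigma,\Pic(\tilde{X}))\ne 0$.
\end{theorem}

\begin{corollary}
\label{corollary:non-conjugate}
Let $k\in\{4,5,6\}$ and $r\geqslant n$. For $1\leqslant t\leqslant r/n$, let $G$ act on $X_k^t\times\P^{r-tn}$ diagonally on the first $t$ factors and trivially on the last one. The resulting $\lfloor r/n\rfloor$ subgroups of $\Cr_r(\C)$ are pairwise non-conjugate, and none of them is conjugate to a subgroup of $\PGL_{r+1}(\C)$.
\end{corollary}

As a by-product, we obtain a case of Noether's problem.

\begin{corollary}
\label{corollary:Noether}
Let $E$ be an extraspecial group of order $2^{2k+1}$, where $3\leqslant k\leqslant 6$, and let $V$ be its faithful irreducible representation. Then $V/E$ is rational.
\end{corollary}

\begin{remark}
\label{remark:limits}
Our answer to Question~\ref{question:linear} is incomplete. We do not prove that $X_k$ is rational for $k\geqslant 7$, so we do not show that $d(G)/n$ is unbounded for simple subgroups of Cremona groups. For large $k$, even the stable rationality of $X_k$ is equivalent to that of the classifying space of $\Spin_{2k+1}$, which is a well-known open problem (see Remark~\ref{remark:spin}). The classifying space of $\Spin_m$ is known to be stably rational for $m\leqslant 14$, see \cite{Me19} and the references therein. Thus, the point of Theorem~\ref{theorem:rational} is that no additional variables are needed. We do not claim that the ranks in Corollary~\ref{corollary:Cremona} are the smallest possible.
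\end{remark}

Here is the idea of the proof of Theorem~\ref{theorem:rational}. We forget the group $G$ and identify $\C^{2^k}$ with a spinor representation of $\Spin_m$, where $m=7$, $9$, $12$ or $14$. Then $A$ is the image of the group of diagonal matrices in $\SO_m$. This classical link between extraspecial groups and spinors is also used in \cite{BRV10}. In our four cases, the group $\SO_m$ has an open orbit $\SO_m/\Gamma$ in $\P^n$. On the other hand, the quotient of $\SO_m$ by the diagonal matrices is open in the variety of complete flags in $\C^m$. Taking the two quotients in the opposite order, we see that $X_k$ is birational to the quotient of the flag variety by $\Gamma$. Finally, we choose generators for the invariants of $m$ vectors under the identity component of $\Gamma$ on which the Borel subgroup of $\GL_m$ acts \emph{linearly}. Rationality then follows from Miyata's theorem on triangular groups.

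The paper has the following structure. Section~\ref{section:preliminaries} contains two known results and a rationality criterion for quotients of flag varieties. In Section~\ref{section:space}, we describe the action of the Heisenberg group, prove Theorem~\ref{theorem:Fano}, and compute the class group of $X_k$. In Section~\ref{section:spinors}, we relate $X_k$ to flag varieties. Theorem~\ref{theorem:rational} is proved in Section~\ref{section:rational}, and Theorem~\ref{theorem:H1} is proved in Section~\ref{section:H1}. Appendix~\ref{section:invariants} lists the facts from classical invariant theory that we use.

\section{Preliminaries}
\label{section:preliminaries}

We use one tool to prove rationality and one tool to distinguish group actions.

\begin{theorem}[{\cite[Theorem~1]{Mi71}}]
\label{theorem:Miyata}
Suppose that a group $T$ acts linearly on a finite-dimensional vector space $R$ and preserves a complete flag in it. Then the field $\C(R)^T$ is purely transcendental over $\C$.
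\end{theorem}

\begin{theorem}[{\cite[Section~2]{BP13}}]
\label{theorem:BP}
Let $\Sigma$ be a finite group, and let $Y$ and $Y'$ be $\Sigma$-birational smooth projective $\Sigma$-varieties. Then
$$
H^1\big(\Sigma,\Pic(Y)\big)\cong H^1\big(\Sigma,\Pic(Y')\big).
$$
\end{theorem}

Let $W$ be a vector space of dimension $m$, and let $\Fl(W)$ be the variety of complete flags in $W$. Let $\Gamma\subset\GL(W)$ be an algebraic subgroup whose identity component $H$ is semisimple. Fix a positive integer $j<m$, and fix a finite set $\mathcal{F}$ of $H$-invariant multilinear forms on $W$, possibly of different degrees.

Write a point of $W^m$ as $(w_1,\ldots,w_m)$, and consider the functions
\begin{equation}
\label{equation:functions}
\mu\big(w_{i_1},\ldots,w_{i_t}\big),\qquad \mu\in\mathcal{F}.
\end{equation}
Let $R_0$ be the span of the functions \eqref{equation:functions} in which all indices are at most $j$. For $j<l\leqslant m$, let $R_l$ be the span of those in which exactly one of $i_1,\ldots,i_t$ equals $l$ and the others are at most $j$. The elements of $R_l$ are linear in $w_l$. The spaces $R_{j+1},\ldots,R_m$ differ only by the name of this variable.

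\begin{lemma}
\label{lemma:criterion}
Suppose that the following conditions hold:
\begin{itemize}
\item[$(\mathbf{A})$] the group $\Gamma/H$ is abelian, and $\Gamma$ preserves the linear span of $\mathcal{F}$;
\item[$(\mathbf{B})$] the space $R_0$ generates the algebra $\C[W^j]^H$, and $\dim R_0\leqslant jm-\dim H$;
\item[$(\mathbf{C})$] one has $\dim R_{j+1}\leqslant m$, and for some values of $w_1,\ldots,w_j$ the elements of $R_{j+1}$, considered as linear forms in $w_{j+1}$, span $W^\vee$.
\end{itemize}
Then the field $\C(\Fl(W))^\Gamma$ is purely transcendental over $\C$.
\end{lemma}

\begin{proof}
Put $R=R_0\oplus R_{j+1}\oplus\ldots\oplus R_m$. We first show that a basis of $R$ is algebraically independent and generates the field $\C(W^m)^H$.

The group $H$ has no non-trivial characters, so $\C(W^j)^H$ is the field of fractions of $\C[W^j]^H$. By Rosenlicht's theorem, its transcendence degree is at least $jm-\dim H$. Hence, by $(\mathbf{B})$, a basis of $R_0$ is algebraically independent and generates $\C(W^j)^H$.

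By $(\mathbf{C})$, a basis of $R_l$ consists of $m$ linear forms in $w_l$ whose matrix of coefficients is invertible over $\C(W^j)$. Therefore $\C(W^m)$ is the field of rational functions over $\C(W^j)$ in the $m(m-j)$ elements of the bases of $R_{j+1},\ldots,R_m$. These elements are $H$-invariant. So $\C(W^m)^H$ is the field of rational functions in the same elements over $\C(W^j)^H$. Thus, we have
\begin{equation}
\label{equation:linear}
\C\big(W^m\big)^H=\C\big(R^\vee\big).
\end{equation}

Let $B\subset\GL_m(\C)$ be the group of upper triangular matrices. It acts on $W^m$ by replacing each $w_l$ with a linear combination of $w_1,\ldots,w_l$. This action commutes with $\Gamma$, and $\C(W^m)^B=\C(\Fl(W))$.

The space $R$ is spanned by the functions \eqref{equation:functions} in which at most one of $i_1,\ldots,i_t$ exceeds $j$. Decreasing the indices preserves this property, so $R$ is $B$-invariant by multilinearity. It is $\Gamma$-invariant by $(\mathbf{A})$. Hence the group $T=B\times(\Gamma/H)$ acts linearly on $R$, and \eqref{equation:linear} gives
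$$
\C\big(\Fl(W)\big)^\Gamma=\C\big(W^m\big)^{B\times\Gamma}=\C\big(R^\vee\big)^T.
$$
Decompose $R^\vee$ into the eigenspaces of the finite abelian group $\Gamma/H$. By the Lie--Kolchin theorem, the group $B$ preserves a complete flag in each of them. So $T$ preserves a complete flag in $R^\vee$, and Theorem~\ref{theorem:Miyata} applies.
\end{proof}

\section{Projective space and the Heisenberg group}
\label{section:space}

Let $V$ be the space of complex functions on $\F_2^k$. For $a=(u,v)\in\F_2^k\oplus\F_2^k$, define an operator $U_a$ on $V$ by
$$
(U_af)(x)=(-1)^{v\cdot x}f(x+u).
$$
Put $q(a)=u\cdot v$ and $\omega(a,b)=q(a+b)+q(a)+q(b)$. Then $\omega$ is a symplectic form, and
$$
U_aU_b=\pm U_{a+b},\qquad U_a^2=(-1)^{q(a)},\qquad U_aU_b=(-1)^{\omega(a,b)}U_bU_a.
$$
The operators $U_a$ form a basis of $\mathrm{End}(V)$, and $U_a$ has trace zero for $a\ne 0$. The Heisenberg group consists of the operators $\pm U_a$. We identify its image $A\subset\PGL(V)$ with $\F_2^k\oplus\F_2^k$. Let $N$ be the normalizer of $A$ in $\PGL(V)$, and put $X_k=\P(V)/A$.

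The next two lemmas are classical (cf. \cite{BRW61}). We include their short proofs.

\begin{lemma}
\label{lemma:normalizer}
The action by conjugation gives an isomorphism $N/A\cong\Sp(A,\omega)$.
\end{lemma}

\begin{proof}
The group $N$ preserves $\omega$, since $\omega$ is given by commutators. Suppose that the image of $g\in\GL(V)$ centralizes $A$. Then conjugation by $g$ multiplies the operators $U_a$ by a character of $A$. This character is $(-1)^{\omega(b,\,\cdot\,)}$ for some $b$. So $U_b^{-1}g$ commutes with $\mathrm{End}(V)$ and is a scalar. This proves injectivity.

Take $a\ne 0$, and let $J$ be a multiple of $U_a$ such that $J^2=-1$. The operator $1+J$ is invertible. It commutes with $U_b$ if $\omega(a,b)=0$. Otherwise, we have
$$
(1+J)U_b(1+J)^{-1}=(1+J)(1-J)^{-1}U_b=JU_b.
$$
Thus $1+J$ induces the transvection $b\mapsto b+\omega(a,b)a$. Transvections generate $\Sp(A,\omega)$.
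\end{proof}

\begin{lemma}
\label{lemma:unique}
Let $A'\cong\F_2^{2k}$ be a subgroup of $\PGL(V)$. Suppose that the pairing on $A'$ given by commutators of lifts to $\GL(V)$ is non-degenerate. Then $A'$ is conjugate to $A$.
\end{lemma}

\begin{proof}
Lift a symplectic basis of $A'$ to involutions $P_1,\ldots,P_k,Z_1,\ldots,Z_k$, so that $P_i$ anticommutes with $Z_i$ and all other pairs commute. Let $e$ be a common eigenvector of $Z_1,\ldots,Z_k$. Changing the signs of the $Z_i$, we may assume that they fix $e$. The $2^k$ vectors $P_1^{x_1}\cdots P_k^{x_k}e$ are common eigenvectors of the $Z_i$ with distinct characters, so they form a basis. In this basis, our involutions have the same matrices as the standard generators of the Heisenberg group.
\end{proof}

For $a\ne 0$, the operator $U_a$ has two eigenspaces, both of dimension $2^{k-1}$. So $A$ acts freely on an open subset $\Omega\subset\P(V)$ whose complement, the union of the fixed loci, has codimension $2^{k-1}\geqslant 4$.

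\begin{proof}[Proof of Theorem~\ref{theorem:Fano}]
The finite morphism $\P(V)\to X_k$ is \'etale in codimension one. Hence $X_k$ is $\Q$-factorial of Picard rank one, and $-K_{X_k}$ is ample. At a fixed point, a non-trivial element of $A$ acts on the tangent space with eigenvalues $\pm1$, and $-1$ has multiplicity $2^{k-1}$. Its age is $2^{k-2}>1$. So $X_k$ is terminal by the Reid--Tai criterion.

The stabilizers contain no reflections. By the Chevalley--Shephard--Todd theorem, the smooth locus of $X_k$ is $\Omega/A$. Since $\Omega$ is simply connected, every automorphism of $X_k$ lifts to an automorphism of $\Omega$ that normalizes $A$. The lift is linear, because $\Pic(\Omega)$ is generated by $\mathcal{O}(1)$ and $H^0(\Omega,\mathcal{O}(1))=V^\vee$. Thus $\mathrm{Aut}(X_k)=N/A$, and we apply Lemma~\ref{lemma:normalizer}.
\end{proof}

Corollary~\ref{corollary:quadratic} follows from Theorem~\ref{theorem:Fano} and \eqref{equation:degree}, since $X_k$ is unirational.

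Put $A^\vee=\mathrm{Hom}(A,\F_2)$. The group $G=\Sp(A,\omega)$ acts on functions $f\colon A\to\F_2$ by $hf=f\circ h^{-1}$.

\begin{lemma}
\label{lemma:class-group}
There is an isomorphism of abelian groups $\Cl(X_k)\cong\Z\oplus A^\vee$ such that the homomorphism
$$
\theta\colon(t,\chi)\longmapsto tq+\chi
$$
from $\Cl(X_k)$ to the group of functions $A\to\F_2$ is $G$-equivariant.
\end{lemma}

\begin{proof}
Since $A$ acts freely in codimension one, $\Cl(X_k)$ is the group of $A$-invariant divisors on $\P(V)$ modulo the divisors of $A$-invariant rational functions. An $A$-invariant divisor is given by a homogeneous rational function $F$ on $V$ that is semi-invariant under the Heisenberg group. The operator $-1$ is a commutator in this group, so it fixes $F$. Thus $\deg F=2t$ for some $t\in\Z$, and $F\circ U_a=(-1)^{\chi(a)}F$ for some $\chi\in A^\vee$.

The resulting homomorphism $\Cl(X_k)\to\Z\oplus A^\vee$ is injective. It is also surjective. Indeed, the sum of the squares of the coordinates gives $(1,0)$, and every character of $A$ occurs in $\C(\P(V))$ by Galois theory.

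Let $g\in\GL(V)$ represent $h\in G$. Then $g^{-1}U_ag=\lambda U_{h^{-1}a}$ for some scalar $\lambda$ depending on $a$. Taking squares, we find that $\lambda^2=(-1)^{q(a)+q(h^{-1}a)}$. Therefore
$$
\big(F\circ g^{-1}\big)\circ U_a=\lambda^{2t}(-1)^{\chi(h^{-1}a)}\,F\circ g^{-1}.
$$
So $h$ maps $(t,\chi)$ to $(t,\,h\chi+tq+t\,hq)$. The image of the latter pair under $\theta$ is $h(tq+\chi)$.
\end{proof}

\section{Spinors and flags}
\label{section:spinors}

Let $W$ be a quadratic space of dimension $m\in\{2k+1,2k+2\}$ with an orthonormal basis $e_1,\ldots,e_m$. Let $S$ be the spinor representation of $\Spin(W)$ if $m$ is odd, and a half-spinor representation if $m$ is even. Then $\dim S=2^k$, and $\SO(W)$ acts on $\P(S)$. Let $D\subset\SO(W)$ be the subgroup of diagonal matrices.

\begin{lemma}
\label{lemma:diagonal}
One has $X_k\cong\P(S)/D$.
\end{lemma}

\begin{proof}
The elements of $D$ correspond to the subsets $I\subset\{1,\ldots,m\}$ of even cardinality. They lift to the products $e_I=\prod_{i\in I}e_i$ in the Clifford algebra, and
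$$
e_Ie_J=(-1)^{|I\cap J|}e_Je_I.
$$
If $m$ is odd, this pairing on $D$ is non-degenerate. If $m$ is even, its radical is $\{\pm\mathrm{Id}\}$, and this subgroup acts trivially on $\P(S)$ by Schur's lemma. In both cases, the image of $D$ in $\PGL(S)$ is isomorphic to $\F_2^{2k}$ and has a non-degenerate commutator pairing. Now apply Lemma~\ref{lemma:unique}.
\end{proof}

\begin{lemma}
\label{lemma:flags}
Suppose that a point $[s]\in\P(S)$ has an open $\SO(W)$-orbit, and let $\Gamma\subset\SO(W)$ be its stabilizer. Then $\C(X_k)\cong\C(\Fl(W))^\Gamma$.
\end{lemma}

\begin{proof}
A triangular orthogonal matrix is diagonal. So $D$ is the stabilizer in $\SO(W)$ of the flag defined by $e_1,\ldots,e_m$. The orbit of this flag is open, because both $\SO(W)$ and $\Fl(W)$ have dimension $m(m-1)/2$. Let $D$ act on $\SO(W)$ on the left, and let $\Gamma$ act on the right. Then
$$
\C\big(\P(S)\big)^D\cong\C\big(\SO(W)\big)^{D\times\Gamma}\cong\C\big(\Fl(W)\big)^\Gamma,
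$$
and we conclude by Lemma~\ref{lemma:diagonal}.
\end{proof}

\begin{remark}
\label{remark:spin}
For every $k$, the same argument shows that $X_k$ is birational to the quotient of $\P(S)\times\Fl(W)$ by $\SO(W)$. If $m$ is odd and large, then $\SO(W)$ acts generically freely on $\P(S)$. In this case $X_k$ is stably birational to $S/\Spin(W)$ by the no-name lemma. This is the equivalence mentioned in Remark~\ref{remark:limits}.
\end{remark}

The open orbits that we need were found in the classification of spinors \cite{Ig70,Po78}.

\begin{theorem}[{see \cite[\S7]{SK77}}]
\label{theorem:Sato-Kimura}
If $m=7$, $9$, $12$ or $14$, then $\SO(W)$ has an open orbit in $\P(S)$. The Lie algebra of the stabilizer of its point is $\mathfrak{g}_2$, $\mathfrak{so}_7$, $\mathfrak{sl}_6$ or $\mathfrak{g}_2\oplus\mathfrak{g}_2$, respectively.
\end{theorem}

These values of $m$ correspond to $k=3$, $4$, $5$ and $6$. Let $\Gamma$ be the stabilizer of a point $[s]$ of the open orbit, and let $H$ be its identity component. Since $H$ is semisimple, its Lie algebra annihilates $s$. Denote by $W_7$ the seven-dimensional representation of $\Gtwo$, and by $W_8$ the spinor representation of $\Spin_7$.

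\begin{lemma}
\label{lemma:stabilizers}
The following assertions hold:
\begin{itemize}
\item if $m=7$, then $W\cong W_7$ and $\Gamma=H=\Gtwo$;
\item if $m=9$, then $W\cong\C\oplus W_8$ and $\Gamma=H=\Spin_7$;
\item if $m=12$, then $W\cong U\oplus U^\vee$, where $\dim U=6$, $H=\SL(U)$ and $|\Gamma/H|\leqslant 2$;
\item if $m=14$, then $W\cong W_7\oplus W_7$, $H=\Gtwo\times\Gtwo$ and $|\Gamma/H|\leqslant 4$.
\end{itemize}
In particular, the group $\Gamma/H$ is abelian.
\end{lemma}

\begin{proof}
The Lie algebra of $H$ acts faithfully on $W$, and $W$ is self-dual. Recall also that $\Gtwo$ and $\Spin_7$ have no outer automorphisms.

If $m=7$, then $W\cong W_7$. The centralizer of $H$ in $\SO(W)$ is trivial, so $\Gamma=H$.

If $m=9$, then $W$ is either $\C\oplus W_8$, or the sum of the vector representation of $\mathfrak{so}_7$ and two trivial ones. In the latter case $S\cong W_8\oplus W_8$ has no non-zero invariant vectors, which is impossible. In the former case, the centralizer of $H$ in $\SO(W)$ is generated by $(1,-\mathrm{Id}_{W_8})\in H$. So $\Gamma=H$.

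If $m=12$, then $W\cong U\oplus U^\vee$, and both summands are isotropic. Every element of $\Gamma$ preserves or swaps them. Hence $\Gamma\cap\GL(U)$ has index at most $2$ in $\Gamma$. As a $\GL(U)$-variety, $\P(S)$ is $\P(\Lambda^{\mathrm{even}}U)$ or $\P(\Lambda^{\mathrm{odd}}U)$. The second space has no $H$-fixed points. So we are in the first case, and $s\in\Lambda^0U\oplus\Lambda^6U$. Both components of $s$ are non-zero, since otherwise $\Gamma$ would contain $\GL(U)$. Therefore $\Gamma\cap\GL(U)=\SL(U)$.

If $m=14$, then $W$ is the sum of the seven-dimensional representations of the two factors. Again, every element of $\Gamma$ preserves or swaps the summands. Modulo $H$, an element that preserves them acts on them by signs. The two signs are equal, because the determinant is $1$. So $|\Gamma/H|\leqslant 4$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:rational}}
\label{section:rational}

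We keep the notation of Sections~\ref{section:preliminaries} and~\ref{section:spinors}. By Lemma~\ref{lemma:flags}, it suffices to find, in each case of Lemma~\ref{lemma:stabilizers}, a number $j$ and a set $\mathcal{F}$ that satisfy the conditions of Lemma~\ref{lemma:criterion}. We use the forms $\varphi$, $\psi$, $\Phi$ and the vectors $\epsilon_i$ introduced in Appendix~\ref{section:invariants}.

\begin{lemma}
\label{lemma:X3}
The variety $X_3$ is rational.
\end{lemma}

\begin{proof}
Here $W=W_7$ and $\Gamma=H=\Gtwo$, so $(\mathbf{A})$ is automatic. Put $j=3$, and let $\mathcal{F}$ consist of the scalar product, $\varphi$ and $\psi$.

The space $R_0$ is spanned by the six scalar products of $w_1,w_2,w_3$ and by $\varphi(w_1,w_2,w_3)$. These functions generate $\C[W^3]^H$ by Theorem~\ref{theorem:Schwarz}, and $7=3\cdot7-14$. So $(\mathbf{B})$ holds.

The space $R_4$ is spanned by the seven functions
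$$
\langle w_a,w_4\rangle\ \ (a\leqslant 3),\qquad \varphi(w_a,w_b,w_4)\ \ (a<b\leqslant 3),\qquad \psi(w_1,w_2,w_3,w_4).
$$
For $(w_1,w_2,w_3)=(\epsilon_1,\epsilon_2,\epsilon_4)$, they are the seven coordinates of $w_4$ up to sign, by \eqref{equation:G2}. So $(\mathbf{C})$ holds.
\end{proof}

\begin{lemma}
The variety $X_4$ is rational.
\end{lemma}

\begin{proof}
Here $W=\C\oplus W_8$ and $\Gamma=H=\Spin_7$, so $(\mathbf{A})$ is automatic. Put $j=4$. Let $\mathcal{F}$ consist of the projection $\tau\colon W\to\C$ and the pull-backs of the scalar product and of $\Phi$ from $W_8$.

The space $R_0$ is spanned by the four functions $\tau(w_a)$, ten scalar products, and $\Phi(w_1,w_2,w_3,w_4)$. These generate $\C[W^4]^H$ by Theorem~\ref{theorem:Schwarz}, and $15=4\cdot9-21$. So $(\mathbf{B})$ holds.

The space $R_5$ is spanned by the nine functions
$$
\tau(w_5),\qquad \langle w_a,w_5\rangle\ \ (a\leqslant 4),\qquad \Phi(w_a,w_b,w_c,w_5)\ \ (a<b<c\leqslant 4).
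$$
For $(w_1,w_2,w_3,w_4)=(\epsilon_0,\epsilon_1,\epsilon_2,\epsilon_4)$, they are the nine coordinates of $w_5$ up to sign, by \eqref{equation:Spin7}. So $(\mathbf{C})$ holds.
\end{proof}

\begin{lemma}
The variety $X_5$ is rational.
\end{lemma}

\begin{proof}
Here $W=U\oplus U^\vee$ and $H=\SL(U)$. Write $w_a=(u_a,v_a)$. Put $j=5$, and let $\mathcal{F}$ consist of the four forms
$$
v_1(u_2),\qquad v_2(u_1),\qquad \det(u_1,\ldots,u_6),\qquad \det(v_1,\ldots,v_6).
$$
The first two span the space of all $H$-invariant bilinear forms, which is preserved by $\Gamma$. The last two are permuted by $\Gamma$ up to scalars, since $\Gamma$ permutes $U$ and $U^\vee$. Together with Lemma~\ref{lemma:stabilizers}, this gives $(\mathbf{A})$.

The space $R_0$ is spanned by the functions $v_a(u_b)$ with $a,b\leqslant 5$. They generate $\C[W^5]^H$ by Theorem~\ref{theorem:Weyl}, and $25=5\cdot12-35$. So $(\mathbf{B})$ holds.

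The space $R_6$ is spanned by twelve functions: the two determinants, and $v_a(u_6)$ and $v_6(u_a)$ for $a\leqslant 5$. Take for $u_1,\ldots,u_5$ the first five vectors of a basis of $U$, and for $v_1,\ldots,v_5$ the first five vectors of the dual basis. Then these functions are the twelve coordinates of $w_6$, up to non-zero scalars. So $(\mathbf{C})$ holds.
\end{proof}

\begin{lemma}
The variety $X_6$ is rational.
\end{lemma}

\begin{proof}
Here $W=W_7\oplus W_7$ and $H=\Gtwo\times\Gtwo$. Put $j=3$, and let $\mathcal{F}$ consist of the pull-backs of the scalar product, $\varphi$ and $\psi$ from both summands. The group $\Gamma$ permutes the summands and normalizes $H$. Each of the three forms is, up to a scalar, the only $\Gtwo$-invariant form of its type on $W_7$. Together with Lemma~\ref{lemma:stabilizers}, this gives $(\mathbf{A})$.

Each of the spaces $R_0$ and $R_4$ is the sum of two copies of the corresponding space from the proof of Lemma~\ref{lemma:X3}, one for each summand. We have
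$$
\C\big[W^3\big]^H=\C\big[W_7^3\big]^{\Gtwo}\otimes\C\big[W_7^3\big]^{\Gtwo}
$$
and $14=3\cdot14-28$. So $(\mathbf{B})$ holds. To get $(\mathbf{C})$, take $w_1=(\epsilon_1,\epsilon_1)$, $w_2=(\epsilon_2,\epsilon_2)$ and $w_3=(\epsilon_4,\epsilon_4)$.
\end{proof}

This proves Theorem~\ref{theorem:rational}. Corollary~\ref{corollary:Cremona} follows from it by Theorem~\ref{theorem:Fano} and \eqref{equation:degree}.

\begin{proof}[Proof of Corollary~\ref{corollary:Noether}]
By Lemma~\ref{lemma:unique}, we have $\P(V)/E\cong X_k$. The field $\C(V)^E$ is generated by homogeneous functions. Hence it is generated over $\C(\P(V))^E$ by one homogeneous invariant function of the smallest positive degree. So $V/E$ is birational to $X_k\times\P^1$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:H1}}
\label{section:H1}

We use the notation of Section~\ref{section:space}, and assume that $k\geqslant 4$. Write $A=A_1\oplus A_2$, where $A_1$ and $A_2$ are mutually orthogonal symplectic subspaces of dimensions $4$ and $2k-4$. Then $\Sigma=\Sp(A_1)\times\Sp(A_2)$.

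Let $q_1$ be the composition of the projection $A\to A_1$ with $q$. The bilinear form associated with $q_1$ is $\Sigma$-invariant. So the function
$$
z(h)=hq_1-q_1
$$
is linear for every $h\in\Sigma$. By Lemma~\ref{lemma:class-group}, the torsion subgroup of $\Cl(X_k)$ is $G$-equivariantly identified with $A^\vee$. Thus $z$ is a cocycle with values in $\Cl(X_k)$.

\begin{lemma}
\label{lemma:non-trivial}
The class of $z$ in $H^1(\Sigma,\Cl(X_k))$ is non-zero.
\end{lemma}

\begin{proof}
Suppose that $z(h)=hL-L$ for some $L=(t,\chi)\in\Cl(X_k)$ and all $h\in\Sigma$. Applying $\theta$, we see that the quadratic form
$$
f=q_1+tq+\chi
$$
is $\Sigma$-invariant. Put $i=1$ if $t$ is even, and $i=2$ if $t$ is odd. Then $f$ agrees with $q+\chi$ on $A_i$, so that
$$
f(a+b)+f(a)+f(b)=\omega(a,b)
$$
for all $a,b\in A_i$. The group $\Sp(A_i)$ is transitive on non-zero vectors, so $f$ is constant on them. Hence $\omega$ takes the same value on all pairs of distinct non-zero vectors of $A_i$. This is false, because $\dim A_i\geqslant 4$.
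\end{proof}

\begin{lemma}
\label{lemma:lift}
The cocycle $z$ is the push-forward of a cocycle with values in $\Pic(\tilde{X})$.
\end{lemma}

\begin{proof}
The variety $\tilde{X}$ is smooth, projective and unirational. So it is simply connected, and $\Pic(\tilde{X})$ is torsion-free. The push-forward $\Pic(\tilde{X})\to\Cl(X_k)$ is surjective, and its kernel $M_0$ is freely generated by the exceptional prime divisors.

Let $M\subset\Pic(\tilde{X})$ be the preimage of $A^\vee$. Then $M/M_0=A^\vee$, so that
$$
M_0\subset M\subset\tfrac12M_0\subset\Pic\big(\tilde{X}\big)\otimes\Q.
$$
Let $E$ be an exceptional prime divisor. Twice the coefficient of $E$, taken modulo $2$, is a homomorphism $M/M_0\to\F_2$. Hence it has the form $\chi\mapsto\chi(a_E)$ for a unique $a_E\in A$. By uniqueness, we have $a_{h(E)}=h(a_E)$ for every $h\in G$. Moreover, if $\chi\in A^\vee$ and $c_E$ are integers such that $c_E\equiv\chi(a_E)$ modulo $2$ for all $E$, then $\frac12\sum c_EE$ lies in $M$ and is mapped to $\chi$. Indeed, it differs from any lift of $\chi$ by an element of $M_0$.

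Now put
$$
\Delta=\frac12\sum_{E\colon q_1(a_E)=1}E\in\Pic\big(\tilde{X}\big)\otimes\Q.
$$
For $h\in\Sigma$, twice the coefficient of $E$ in $h\Delta-\Delta$ is congruent modulo $2$ to
$$
q_1\big(h^{-1}a_E\big)-q_1\big(a_E\big)=z(h)\big(a_E\big).
$$
So $h\Delta-\Delta$ lies in $M$ and is mapped to $z(h)$. Thus $h\mapsto h\Delta-\Delta$ is the required cocycle.
\end{proof}

Theorem~\ref{theorem:H1} follows from Lemmas~\ref{lemma:non-trivial} and~\ref{lemma:lift}.

\begin{proof}[Proof of Corollary~\ref{corollary:non-conjugate}]
For a smooth projective rational $G$-variety $Y$, let $\nu(Y)$ be the largest order of $H^1(\Sigma',\Pic(Y))$ over all subgroups $\Sigma'\subset G$. This number does not change if we twist the action by an automorphism of $G$. By Theorem~\ref{theorem:BP}, it depends only on the conjugacy class of the corresponding subgroup of the Cremona group.

For any biregular action on $\P^r$, we have $\nu(\P^r)=1$. On the other hand, $\nu(\tilde{X})>1$ by Theorem~\ref{theorem:H1}. The variety $\tilde{X}^t\times\P^{r-tn}$ is rational by Theorem~\ref{theorem:rational}, and its Picard group is $\Pic(\tilde{X})^{\oplus t}\oplus\Z$. Hence
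$$
\nu\big(\tilde{X}^t\times\P^{r-tn}\big)=\nu\big(\tilde{X}\big)^t.
$$
These numbers are pairwise distinct and greater than $1$.
\end{proof}

\appendix

\section{Invariant theory}
\label{section:invariants}

Let $\epsilon_0,\ldots,\epsilon_7$ be an orthonormal basis of $W_8=\C^8$, and let $x_0,\ldots,x_7$ be the dual basis. Let $W_7$ be the span of $\epsilon_1,\ldots,\epsilon_7$. Write $x_{ab\ldots c}$ for $x_a\wedge x_b\wedge\ldots\wedge x_c$, and put
\begin{align*}
\varphi&=x_{123}+x_{145}+x_{167}+x_{246}-x_{257}-x_{347}-x_{356},\\
\psi&=x_{4567}+x_{2367}+x_{2345}+x_{1357}-x_{1346}-x_{1256}-x_{1247},\\
\Phi&=x_0\wedge\varphi+\psi.
\end{align*}
The stabilizer of $\varphi$ in $\SO(W_7)$ is $\Gtwo$. Up to scalars, the scalar product is its only invariant bilinear form, and $\varphi$ and $\psi$ are its only invariant alternating forms of degrees $3$ and $4$. The stabilizer of $\Phi$ in $\SO(W_8)$ is $\Spin_7$, acting by its spinor representation (see \cite{Br87}).

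From these formulas we read off that
\begin{equation}
\label{equation:G2}
\begin{aligned}
\varphi(\epsilon_1,\epsilon_2,\,\cdot\,)&=x_3,&\qquad \varphi(\epsilon_1,\epsilon_4,\,\cdot\,)&=x_5,\\
\varphi(\epsilon_2,\epsilon_4,\,\cdot\,)&=x_6,& \psi(\epsilon_1,\epsilon_2,\epsilon_4,\,\cdot\,)&=-x_7,
\end{aligned}
\end{equation}
and
\begin{equation}
\label{equation:Spin7}
\begin{aligned}
\Phi(\epsilon_0,\epsilon_1,\epsilon_2,\,\cdot\,)&=x_3,&\qquad \Phi(\epsilon_0,\epsilon_1,\epsilon_4,\,\cdot\,)&=x_5,\\
\Phi(\epsilon_0,\epsilon_2,\epsilon_4,\,\cdot\,)&=x_6,& \Phi(\epsilon_1,\epsilon_2,\epsilon_4,\,\cdot\,)&=-x_7.
\end{aligned}
\end{equation}

\begin{theorem}[{\cite{Sch88}}]
\label{theorem:Schwarz}
The algebra of $\Gtwo$-invariant polynomials in any number of vectors of $W_7$ is generated by the values on these vectors of the scalar product, $\varphi$ and $\psi$. The algebra of $\Spin_7$-invariant polynomials in any number of vectors of $W_8$ is generated by the values of the scalar product and $\Phi$.
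\end{theorem}

\begin{theorem}[{\cite[Chapter~II]{We39}}]
\label{theorem:Weyl}
The algebra of $\SL(U)$-invariant polynomials in any number of vectors and covectors is generated by the pairings of vectors with covectors, the determinants of $\dim U$ vectors, and the determinants of $\dim U$ covectors.
\end{theorem}

\end{document}
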